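# Sharp bounds on inverse energy transfer in the Charney–Hasegawa–Mima model of quasi-geostrophic flows

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast energy can move to large scales in the unforced, inviscid Charney–Hasegawa–Mima model with deformation wavenumber $\lambda$. Let $\ell$ be the length scale of the energy centroid, $\ell_s$ the invariant length scale of the potential enstrophy centroid and $\|q\|_\infty$ the supremum of the potential vorticity. Put $R=\lambda\ell_s$ and $\tau=\|q\|_\infty t$. Tran & Dritschel (2006a) proved that $\mathrm d\ell/\mathrm dt\le2\|q\|_\infty/(\lambda R)$, which permits linear growth. We show that $|\mathrm d\ell/\mathrm dt|\le2\|q\|_\infty/[\lambda(1+R^2)]$, and that this is optimal up to a constant factor. Moreover, this rate cannot be sustained: in a periodic domain of any size,
$$
\lambda|\ell(t)-\ell(0)|\le2\min\{\tau R^{-2},\ \tau^{3/4}R^{-2},\ \tau^{1/2}R^{-1}\}.
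$$
For all $\tau>0$ and $R\ge1$ we construct exact solutions with $\lambda\ell_s\ge R$ that attain this bound to within a factor of order $[\log(2+\tau)]^{1/2}$, and to within a constant over wide ranges covering all three regimes. The optimal long-time growth exponent is therefore $1/2$. The flows that realise it are staircases of meandering fronts, which carry a fixed fraction of their energy across an arbitrarily large ratio of scales.

## 1. Introduction

Rotation and stratification confine the large-scale motion of the atmosphere and oceans to nearly horizontal layers, in which energy tends to migrate to ever larger scales. The simplest model of such a layer with a finite radius of deformation $\lambda^{-1}$ is the Charney–Hasegawa–Mima (CHM) equation (Hasegawa & Mima 1978; Pedlosky 1987),
$$
\frac{\partial q}{\partial t}+J(\psi,q)=0,\qquad q=(\Delta-\lambda^2)\psi. \tag{1.1}
$$
Here $q$ is the potential vorticity, $J$ is the Jacobian and $\mathbf u=\nabla^\perp\psi=(-\psi_y,\psi_x)$ is the velocity. The streamfunction $\psi$ has zero mean and is doubly periodic, with arbitrary periods.

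With $\langle\cdot\rangle$ denoting the spatial average, (1.1) conserves the energy $E=-\langle\psi q\rangle/2$, the potential enstrophy $Z=\langle q\Delta\psi\rangle/2$ and $\|q\|_\infty$. If $e_{\mathbf k}$ is the fraction of $E$ in the Fourier mode $\mathbf k$, and $k=|\mathbf k|$, the lengths representing the energy and enstrophy centroids are
$$
\ell=\sum_{\mathbf k}\frac{e_{\mathbf k}}k,\qquad
\ell_s=\Big(\frac EZ\Big)^{1/2}=\Big(\sum_{\mathbf k}k^2e_{\mathbf k}\Big)^{-1/2}. \tag{1.2}
$$
The second is invariant, while growth of the first measures the inverse transfer.

Simulations have long shown that this transfer is slow in the potential energy regime $\lambda\ell_s\gg1$ (Larichev & McWilliams 1991; Kukharkin, Orszag & Yakhot 1995). Tran & Dritschel (2006a) accounted for the slowness by proving that
$$
\frac{\mathrm d\ell}{\mathrm dt}\le\frac{2\|q\|_\infty}{\lambda^2\ell_s}. \tag{1.3}
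$$
They also gave a variant involving $\|\Delta\psi\|_\infty$, which is not conserved. To our knowledge (1.3) has remained the best bound on $\ell$ in terms of invariants. Related rigorous results include bounds on the growth of low-wavenumber modes in Euler and surface quasi-geostrophic flows (Tran & Dritschel 2006b) and conditional flux laws for randomly forced, stationary CHM turbulence (Jiao & Wang 2026).

Scaling theories suggest growth much slower than the linear growth allowed by (1.3). A similarity argument gives a length scale proportional to $t^{1/4}$ (Watanabe, Iwayama & Fujisaka 1998). Burgess & Dritschel (2019, 2022) find that the flow eventually organises into potential vorticity staircases, whose scale grows like $t^{1/3}$. They explain this exponent by the long frontal waves of Nycander, Dritschel & Sutyrin (1993). These laws describe simulated turbulence, and leave open how fast a transfer the equation itself permits.

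In this paper we answer that question, up to a logarithmic factor. In §2 we improve (1.3) by a factor exceeding $\lambda\ell_s$ and show that $\ell$ grows at most like $t^{1/2}$, uniformly in the size of the domain. In §3, which contains most of the work, we construct solutions of (1.1) showing that none of the exponents in the new bounds can be improved.

## 2. Inverse energy transfer

We assume only that $q$ is bounded. The theory of Yudovich (1963) applies, because the Green function has the same singularity as in Euler flow (see also Magaña, Mateu & Orobitg 2026). Thus there is a unique global solution, in which $q$ is carried by a continuous area-preserving flow. It is smooth if the data are smooth, and it depends continuously in $L^2$ on uniformly bounded data.

It is convenient to write $\theta=-q=(\lambda^2-\Delta)\psi$. For a fixed smooth periodic function $\varphi$,
$$
\frac{\mathrm d}{\mathrm dt}\langle\varphi\theta\rangle
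=\langle\theta\,\mathbf u\cdot\nabla\varphi\rangle
=-\langle\Delta\psi\;\mathbf u\cdot\nabla\varphi\rangle
=\langle\mathbf u\cdot(\nabla\nabla\varphi)\cdot\nabla\psi\rangle. \tag{2.1}
$$
The second step uses $\langle J(\psi^2,\varphi)\rangle=0$. The third uses integration by parts and $\langle J(|\nabla\psi|^2,\varphi)\rangle=0$.

This is the familiar Reynolds stress form of the nonlinear term. It is quadratic in the velocity, and the kinetic energy is small in the potential energy regime. Indeed, by Jensen's inequality and (1.2),
$$
\frac{\langle|\mathbf u|^2\rangle}{2E}=\sum_{\mathbf k}\frac{k^2}{k^2+\lambda^2}\,e_{\mathbf k}\le\frac1{1+\lambda^2\ell_s^2}. \tag{2.2}
$$

We apply (2.1) one scale at a time, using a smooth filter as is customary in flux estimates (Eyink 1995; Constantin 2002). The fraction of the energy at scales larger than $r$ is measured by
$$
W(r,t)=\sum_{\mathbf k}e^{-r^2k^2}e_{\mathbf k}=\frac{\langle\theta\,e^{r^2\Delta}\psi\rangle}{2E},
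\qquad\text{and}\qquad
\ell=\frac2{\sqrt\pi}\int_0^\infty W\,\mathrm dr. \tag{2.3}
$$
Since $W$ is a symmetric quadratic form in $\theta$, the quantity $E\,\partial W/\partial t$ equals the right-hand side of (2.1) with
$$
\varphi=e^{r^2\Delta}\psi=\int_0^\infty e^{-\lambda^2a}\,e^{(r^2+a)\Delta}\theta\,\mathrm da.
$$

The vectors $\mathbf u$ and $\nabla\psi$ are perpendicular and of equal length. Hence (2.1) involves only a mixed derivative of $\varphi$ in two perpendicular directions. In any Cartesian frame the kernel of $e^{a\Delta}$ is a product of two one-dimensional Gaussians, and the derivative of each has $L^1$ norm $(\pi a)^{-1/2}$. Every such mixed derivative of $e^{a\Delta}\theta$ is therefore bounded by $\|q\|_\infty/(\pi a)$. With (2.2), this gives
$$
\Big|\frac{\partial W}{\partial t}\Big|
\le\frac{2\|q\|_\infty}{\pi(1+\lambda^2\ell_s^2)}\int_0^\infty\frac{e^{-\lambda^2a}}{r^2+a}\,\mathrm da
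\le\frac{2\|q\|_\infty}{\pi\lambda^4\ell_s^2r^2}. \tag{2.4}
$$
Now integrate the first inequality over $r$. Since
$$
\int_0^\infty\!\!\int_0^\infty\frac{e^{-\lambda^2a}}{r^2+a}\,\mathrm dr\,\mathrm da=\frac{\pi^{3/2}}{2\lambda},
$$
we obtain
$$
\Big|\frac{\mathrm d\ell}{\mathrm dt}\Big|\le\frac{2\|q\|_\infty}{\lambda(1+\lambda^2\ell_s^2)}. \tag{2.5}
$$
The bound (1.3) exceeds this one by the factor $\lambda\ell_s+(\lambda\ell_s)^{-1}$, which is always at least two and is large in the potential energy regime.

More is gained by integrating over time first. Define
$$
\tau=\|q\|_\infty t,\qquad R=\lambda\ell_s,\qquad b=\frac{2\tau}{\pi\lambda^2R^2}.
$$
By (1.2), $0\le1-W\le\min\{1,r^2/\ell_s^2\}$ at all times. Together with (2.4), this shows that
$$
|W(r,t)-W(r,0)|\le\min\{1,\ r^2/\ell_s^2,\ b/r^2\}.
$$
The integral over $r$ of $\min\{1,b/r^2\}$ is $2b^{1/2}$, and that of $\min\{r^2/\ell_s^2,b/r^2\}$ is $\frac43b^{3/4}\ell_s^{-1/2}$. Substitution in (2.3) produces the numerical coefficients $4\sqrt2/\pi$ and $8(2/\pi)^{3/4}/(3\sqrt\pi)$, both smaller than two. Including the time integral of (2.5), we arrive at
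$$
\lambda|\ell(t)-\ell(0)|\le2B(\tau,R),\qquad
B(\tau,R)=\min\Big\{\frac\tau{R^2},\ \frac{\tau^{3/4}}{R^2},\ \frac{\tau^{1/2}}R\Big\}. \tag{2.6}
$$
For $R\ge1$, the three expressions apply in turn for $\tau\le1$, $1\le\tau\le R^4$ and $\tau\ge R^4$.

The centroid thus advances at most diffusively. According to (1.3), doubling $\ell$ takes a time $\tau\ge\lambda\ell(0)R/2$. According to (2.6), it takes at least the square of that time. The physical reason is that transfer across the scale $r$ is work done by the Reynolds stress against the strain at that scale. The stress is limited by (2.2), and material conservation of $q$ limits the strain to order $\|q\|_\infty/(\lambda r)^2$. Both limits hold however rough the potential vorticity becomes.

## 3. Flows with nearly maximal transfer

We now regard $\tau>0$ and $R\ge1$ as parameters. Let $\Lambda(\tau,R)$ be the supremum of $\lambda[\ell(t)-\ell(0)]$ over all smooth periodic solutions with $\lambda\ell_s\ge R$ and all $t\ge0$ with $\|q\|_\infty t\le\tau$. By (2.6), $\Lambda\le2B$. We shall prove that
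$$
\Lambda(\tau,R)\ge cB(\tau,R)\qquad\text{for }\tau\le R^4, \tag{3.1}
$$
$$
\Lambda(\tau,R)\ge c\Big(\frac\tau{R^2+\log\tau}\Big)^{1/2}\qquad\text{for }\tau\ge C_0R^4\log2R. \tag{3.2}
$$
Throughout, $c$ and $C$ are positive absolute constants, which may change from line to line unless they carry a subscript. We choose the unit of length so that $\lambda=1$.

### 3.1. A localised disturbance

Let $r\ge1$ and $L=Nr$, where $N$ exceeds a sufficiently large constant. Let $\mathcal K$ be the union of six discs of a small fixed radius, centred at $\pm(3,0)$, $\pm(0,4)$ and $\pm(3,4)$. In the square of side $2\pi L$ take the initial state
$$
\psi_0=\sin\frac xL+\frac1{N^2}\sum_{\mathbf k\in L^{-1}\mathbb Z^2,\ r\mathbf k\in\mathcal K}e^{i\mathbf k\cdot\mathbf x}.
$$
This is a disturbance of size $r$ in a broad current. Put $\varphi=(-\Delta)^{-1/2}\psi_0$. The sum has of order $N^2$ terms, so
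$$
\|q\|_\infty\le C,\quad c\le E\le C,\quad Z\le\frac C{L^2},\quad
\|\nabla\nabla\varphi\|_\infty\le\frac Cr,\quad
\|\nabla\nabla\Delta\psi_0\|_\infty\le\frac C{r^4}. \tag{3.3}
$$

At $t=0$ we have $\mathrm d\langle\varphi\theta\rangle/\mathrm dt=\langle\varphi J(\psi_0,\Delta\psi_0)\rangle$. Terms containing the sine once or three times vanish by the symmetry $\mathbf x\to-\mathbf x$. Terms containing it twice vanish because their wavevectors cannot sum to zero. Each remaining triad $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$ contributes, when summed over its orderings,
$$
\frac{\mathbf k_1\times\mathbf k_2}{N^6}
\Big[\frac{k_3^2-k_2^2}{k_1}+\frac{k_1^2-k_3^2}{k_2}+\frac{k_2^2-k_1^2}{k_3}\Big].
$$
All these triads lie near $\pm r^{-1}\{(3,0),(0,4),(-3,-4)\}$, where the expression equals $\frac{24}5N^{-6}r^{-3}$. For small enough discs each contributes at least half this amount, and there are at least $cN^4$ of them. Hence
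$$
\frac{\mathrm d}{\mathrm dt}\langle\varphi\theta\rangle\ge\frac c{rL^2}\qquad\text{at }t=0. \tag{3.4}
$$

Conservation of $Z$ makes this transfer persist. Regard $Z$ as a quadratic form in $\psi$. From $Z[\psi]=Z[\psi_0]$, (2.1) and (3.3),
$$
\tfrac12\langle|\mathbf u-\mathbf u_0|^2\rangle\le Z[\psi-\psi_0]
=\langle(\theta-\theta_0)\Delta\psi_0\rangle\le\frac{Ct}{r^4L^2},
$$
where we used $\langle|\mathbf u|^2\rangle\le2Z$. By the Cauchy–Schwarz inequality, the right-hand side of (2.1) differs from its initial value by at most $C(t/r^4)^{1/2}/(rL^2)$. Thus (3.4) holds, with a smaller constant, for $t\le cr^4$.

The quadratic form $E\ell$ is positive, so it lies above its linearisation at $\psi_0$. Consequently
$$
\ell(t)-\ell(0)\ge\frac{\langle\varphi(\theta-\theta_0)\rangle}E\ge\frac{ct}{rL^2}
\qquad\text{for }t\le cr^4. \tag{3.5}
$$
Given $\tau\le R^4$, take $r=\max\{1,\tau^{1/4}\}\le R$. Take $L$ to be a large constant multiple of $R$, and $t$ a small constant multiple of $\tau$. Then $N$ is large, $\ell_s\ge R$ and $\|q\|_\infty t\le\tau$, so (3.5) proves (3.1). The case $r=1$, $t\to0$ also shows that (2.5) is optimal up to a constant in the potential energy regime.

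### 3.2. A long frontal wave

To prove (3.2) we must follow a flow until its scale has grown by an arbitrarily large factor. We build that flow from potential vorticity fronts, beginning with a single front.

We have $\psi=G*\theta$, where $G(\mathbf x)=K_0(|\mathbf x|)/2\pi$ is positive and has unit integral. For a function $f(x)$ of period $2\pi L$, let $\chi_f$ be the indicator of the region $y<f(x)$, and put $\psi_f=G*\chi_f$. The streamfunction on the front is $\frac12+\phi(x)$, where
$$
\phi(x)=\int_{-\infty}^\infty\int_0^{f(x+a)-f(x)}G(a,b)\,\mathrm db\,\mathrm da. \tag{3.6}
$$
The front obeys $f_t=\phi_x$, so it travels rigidly at speed $V$ if the residual $\rho=\phi+Vf$ vanishes.

We claim that there is a constant $\gamma\in(0,1)$ such that, for all large $L$ and $V=\gamma/(4L^2)$, some even function $f$ satisfies
$$
|f'|\le1,\qquad|f''|\le\frac CL,\qquad
\Big\langle f\cos\frac xL\Big\rangle\ge cL,\qquad
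|\rho|+|\rho'|+|\rho''|\le CL^{-25}. \tag{3.7}
$$

To see this, put $\epsilon=1/L$, $X=\epsilon x$ and $f=LF(X)$. Then (3.6) becomes
$$
\phi=\frac1{2\pi}\int_{-\infty}^\infty a\int_0^{p_*}K_0\big(|a|\sqrt{1+p^2}\big)\,\mathrm dp\,\mathrm da,
\qquad p_*=\int_0^1F'(X+\epsilon a\xi)\,\mathrm d\xi.
$$
For bounded $p$, the kernel and each of its $p$-derivatives are bounded by multiples of $(1+|\log|a||)e^{-|a|/2}$. Hence $\phi$ is smooth in $(X,\epsilon)$, including at $\epsilon=0$, whenever $F$ is. It vanishes at $\epsilon=0$, because the integrand is then odd in $a$. Since $\int_0^\infty a^2K_0(a)\,\mathrm da=\pi/2$,
$$
\rho=\frac\epsilon4\Big[\frac{F''}{(1+F'^2)^{3/2}}+\gamma F\Big]+O(\epsilon^2). \tag{3.8}
$$
The leading term expresses the known curvature law for long frontal waves (Nycander *et al.* 1993).

Consider the solution of $F''(1+F'^2)^{-3/2}+F=0$ with $F(0)=A$ and $F'(0)=0$. This is a conservative oscillator. For small $A$ its period $T(A)$ is analytic in $A$, and $F=A\cos(2\pi X/T)+O(A^3)$. The cubic term $\frac32FF'^2$ raises the squared frequency by $3A^2/8$, so
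$$
T(A)=2\pi\big[1-\tfrac3{16}A^2+O(A^4)\big].
$$
Fix $A>0$ so small that $T<2\pi$, $T'(A)\ne0$, $|F'|\le\frac12$ and the first cosine coefficient of $F$ is positive.

The even solutions of the linearised equation are the multiples of $g=\partial F/\partial A$. Differentiating $F'(T(A))=0$ with respect to $A$ gives $g'(T)=AT'(A)\ne0$, whereas $g'(0)=0$. So there is no non-zero even solution of period $T$.

Dilate the graph of $F$ to period $2\pi$ and call the result $F_0$. It annuls the bracket in (3.8) with $\gamma=(T/2\pi)^2$. By the Fredholm alternative, the self-adjoint operator
$$
\mathcal Lg=\big[(1+F_0'^2)^{-3/2}g'\big]'+\gamma g
$$
is invertible on smooth even $2\pi$-periodic functions.

Now take $F=\sum_{j=0}^{23}\epsilon^jF_j$. For $j\ge1$, the coefficient of $\epsilon^{j+1}$ in $\rho$ is $\frac14\mathcal LF_j$ plus a smooth even periodic function determined by $F_0,\dots,F_{j-1}$. We choose the $F_j$ successively to make these coefficients vanish. Taylor's theorem then gives (3.7).

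### 3.3. Persistence of the wave

Work in the frame moving at speed $V$, and write $s=y-f(x)$. Let $\chi$ be the indicator of the region below a material curve that initially coincides with $s=0$. In this subsection $\psi=G*\chi$. The curve is advected by
$$
\mathbf v=\nabla^\perp\psi-V\mathbf e_x+\mathbf w,
$$
where $\mathbf w$ will represent the other fronts. We suppose that $\mathbf w$ is divergence-free, $2\pi L$-periodic in $x$, and bounded by $L^{-25}$ for $|s|\le2$. We prove the following statement for large $L$.

*As long as the curve stays in the strip $|s|\le1$ and $t\le c_0L^3$, it satisfies*
$$
|s|\le C/L. \tag{3.9}
$$

The curve need not remain a graph. Yan & Zhang (2024) treat small localised perturbations of a straight front, whereas the amplitude here is of order $L$. Our argument compares the curve with the reference wave through a relative energy, in the spirit of the work of Jerrard & Smets (2015) on vortex filaments. The functional used is the calibration of nonlocal perimeter due to Cabré (2020) and Pagliari (2020).

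Single integrals below are over one period in $x$ and all $y$. In double integrals $\mathbf x_1$ ranges over that region and $\mathbf x_2$ over the plane, and subscripts indicate the point of evaluation. Periodicity allows the two points to be interchanged. Define
$$
\eta=\chi-\chi_f,\qquad\sigma=\operatorname{sgn}(s_2-s_1),\qquad
I=(\chi_1-\chi_2)^2-\sigma(\chi_1-\chi_2).
$$
For $s_1\ne s_2$, we have $I=2$ if the point with larger $s$ has $\chi=1$ and the other has $\chi=0$. Otherwise $I=0$. In particular, $I$ vanishes unless both points lie in the strip. The functional
$$
D=\frac14\iint G(\mathbf x_1-\mathbf x_2)\,I
$$
is non-negative and initially zero.

By (3.6), $\int G\sigma\,\mathrm d\mathbf x_2=-2\phi(x_1)$. It follows that
$$
D=P[\chi]-P[\chi_f]+\int\phi\eta,\qquad
P[\chi]=\frac14\iint G\,(\chi_1-\chi_2)^2. \tag{3.10}
$$
Here $P$ is the potential enstrophy of the front, and
$$
P[\chi]-P[\chi_f]=\int(\tfrac12-\psi_f)\eta-\tfrac12\int\eta\,G*\eta.
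$$
Its variational derivative is thus $\frac12-\psi$. The chain rule applies because $\eta$ is Lipschitz in time with values in $H^{-1}$.

For a fixed $C^1$ function $g$, periodic in $x$, transport gives
$$
\frac{\mathrm d}{\mathrm dt}\int g\eta=\int\chi\,\mathbf v\cdot\nabla(\zeta g),
$$
where $\zeta$ is any cutoff equal to one near the strip. Each of the three parts of $\mathbf v$ is divergence-free, so its contribution is separately independent of $\zeta$. For $\mathbf w$ we take $\zeta$ supported in $|s|\le2$, and the contribution is $O(L^{-24}\|g\|_{C^1})$. For the other two parts we take $\zeta=\zeta(y)$ and let it tend to one, noting that $\nabla\psi$ decays exponentially away from the strip.

Apply this with $g=1$, $g=\frac12-\psi$ and $g=\phi$. We have $\int\chi\psi_x=\int(\psi-\Delta\psi)\psi_x=0$, and $\int\chi_f\zeta\phi'=0$ by parity. Therefore
$$
\frac{\mathrm d}{\mathrm dt}\int\eta=O(L^{-24}),\qquad
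\frac{\mathrm dD}{\mathrm dt}=-\int\chi\psi_y\phi'-V\int\eta\phi'+O(L^{-24}). \tag{3.11}
$$

We next show that the terms linear in $\eta$ cancel, up to the residual. Use the three identities
$$
\int\psi_y\phi'=0,\qquad
\psi_y(\mathbf x_1)=\int G_y\,(\chi_2-\chi_1)\,\mathrm d\mathbf x_2,\qquad
(2\chi_1-1)(\chi_1-\chi_2)=(\chi_1-\chi_2)^2.
$$
After symmetrisation they give
$$
-\int\chi\psi_y\phi'=\frac14\iint M\,(\chi_1-\chi_2)^2,\qquad
M=[\phi'(x_1)-\phi'(x_2)]\,G_y(\mathbf x_1-\mathbf x_2). \tag{3.12}
$$
In (3.12) substitute
$$
(\chi_1-\chi_2)^2=I+(\chi_{f,1}-\chi_{f,2})^2+\sigma(\eta_1-\eta_2).
$$
The middle term contributes $-\int\chi_f(\psi_f)_y\phi'$, which vanishes by parity. For the last term, observe that
$$
\int G_y\,\sigma\,\mathrm dy_2=2\Gamma,\qquad
\Gamma=G\big(x_1-x_2,\ f(x_1)-f(x_2)\big).
$$
Its contribution is therefore $\int\eta\,\mathcal N\phi'$, where
$$
\mathcal Ng(x_1)=\int\Gamma\,[g(x_1)-g(x_2)]\,\mathrm dx_2,\qquad
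\|\mathcal Ng\|_\infty\le C\|g\|_\infty.
$$
Differentiation of (3.6) gives $\phi'=-\mathcal Nf'$. Since $\phi=\rho-Vf$, we obtain $\mathcal N\phi'=\mathcal N\rho'+V\phi'$. The term $V\phi'$ cancels the translation term in (3.11), and $\int\eta\,\mathcal N\rho'=O(L^{-24})$. We are left with
$$
\frac{\mathrm dD}{\mathrm dt}=\frac14\iint MI+O(L^{-24}). \tag{3.13}
$$

By (3.7), $|\phi''|\le CL^{-3}$. Since $zK_1(z)\le C(1+z)K_0(z)$, it follows that
$$
|M|\le CL^{-3}(1+|\mathbf x_1-\mathbf x_2|)\,G.
$$
Pairs of points in the strip separated by more than $25\log L$ contribute $O(L^{-24})$ to (3.13), by the exponential decay of $G$. Hence
$$
\frac{\mathrm dD}{\mathrm dt}\le C_1\frac{\log L}{L^3}D+CL^{-24}.
$$
With $c_0=1/C_1$, Gronwall's inequality and (3.11) give
$$
D\le CL^{-20},\qquad\Big|\int\eta\,\Big|\le CL^{-21}\qquad\text{for }t\le c_0L^3. \tag{3.14}
$$

These two quantities control the displaced area. Divide the period into vertical columns of equal width $\mu\in[1,2]$. For $|b|\le1$, let $\alpha_i(b)$ and $\beta_i(b)$ be the areas in column $i$ of the sets $\{\chi=1,\ s>b\}$ and $\{\chi=0,\ s<b\}$. Then
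$$
\alpha_i(b)-\beta_i(b)=\mu(d_i-b),
$$
where $\mu d_i$ is the integral of $\eta$ over the column and $|d_i|\le1$.

If columns $i$ and $j$ are equal or adjacent, $G$ is bounded below on pairs of their points in the strip. Thus $\alpha_i(b)\beta_j(b)\le CD$. For $d_i\ge d_j$, the choice $b=(d_i+d_j)/2$ makes both factors at least $\mu(d_i-d_j)/2$. Adjacent values of $d_i$ therefore differ by at most $CD^{1/2}$, and each differs from their mean by at most $CLD^{1/2}$. The choice $i=j$, $b=0$ gives $\min\{\alpha_i(0),\beta_i(0)\}\le CD^{1/2}$. Summing over the columns,
$$
\int|\eta|=\sum_i\big[\mu|d_i|+2\min\{\alpha_i(0),\beta_i(0)\}\big]
\le CL^2D^{1/2}+\Big|\int\eta\,\Big|\le CL^{-8}.
$$
The kernel $\nabla G$ is $O(1/|\mathbf x|)$ and decays exponentially. Splitting the convolution at distance $L^{-4}$ yields $\|\nabla G*\eta\|_\infty\le CL^{-4}$.

Finally, consider the time-independent function $\Psi=\psi_f-\frac12+Vy$. Its gradient is bounded, and
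$$
\mathbf v=\nabla^\perp\Psi+\nabla^\perp G*\eta+\mathbf w.
$$
Following a particle on the curve, $\mathrm d\Psi/\mathrm dt=O(L^{-4})$. Since $\Psi=\rho$ on $s=0$, we have $|\Psi|\le C/L$ on the curve for $t\le c_0L^3$. In the strip,
$$
\Psi_y=V-\int G\big(x-x_2,\ y-f(x_2)\big)\,\mathrm dx_2\le-c.
$$
These facts imply (3.9).

### 3.4. Counter-propagating staircases

Let $L$ be large, and let the integer $m\ge1$ and the length $H$ satisfy
$$
120\,m\log L\le H\le c_*L, \tag{3.15}
$$
where $c_*$ is a small constant. With $h=H/(2m)$, take the initial state
$$
\theta_0=\Theta\big(y-f(x)\big),\qquad
\Theta(s)=\frac12\sum_{j=1}^m\operatorname{sgn}\sin\frac{\pi(s-jh)}H.
$$
Its periods are $2\pi L$ in $x$ and $2H$ in $y$. In each period $\Theta$ climbs from $-m/2$ to $m/2$ by $m$ unit steps a distance $h$ apart, and then descends in the same way. The two flights of steps are separated by plateaux of width $H/2+h$.

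We first evaluate the invariants. Clearly $\|q\|_\infty=m/2$ and $m^2/8\le\langle\theta^2\rangle\le m^2/4$. Also
$$
Z=\frac14\int G(\mathbf z)\,\big\langle|\theta_0(\cdot+\mathbf z)-\theta_0|^2\big\rangle\,\mathrm d\mathbf z.
$$
At fixed $x$, translation by $\mathbf z$ shifts $s$ by some $a$ with $|a|\le2|\mathbf z|$. The quantity $|\Theta(s+a)-\Theta(s)|$ is at most $1+|a|$, and its mean is at most $m|a|/H$. Hence $Z\le Cm/H$. Since $E=\langle\theta^2\rangle/2-Z$,
$$
cm^2\le E\le m^2/8,\qquad\ell_s^2\ge c_1mH. \tag{3.16}
$$
The $y$-average of $\theta_0$ vanishes for every $x$. All its modes therefore have $k\ge\pi/H$, and $\ell(0)\le H/\pi$.

Let $\chi_j(t)$ be the indicator of the region below the $j$th material front. The velocity is the sum of the fields $\pm\nabla^\perp G*\chi_j$, with the plus sign for descending steps. To each descending step we assign a reference curve of shape $f(x-Vt)$. To each ascending step we assign one of shape $f(x+Vt)$; reflection in $x$ reduces this case to that of §3.3.

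We follow the flow until the time
$$
t_1=\frac H{8V}=\frac{HL^2}{2\gamma},
$$
which is at most $c_0L^3$ if $c_*$ is small. Up to this time $|f(x-Vt)-f(x+Vt)|\le H/4$. Neighbouring reference curves thus keep a vertical separation of at least $h$.

Suppose that every front lies within unit vertical distance of its reference curve. Take a point within vertical distance two of one reference curve. The indicator belonging to the $n$th front above or below that curve is constant on the disc of radius $(nh-3)/\sqrt2$ about the point. It therefore induces a velocity of at most $Ce^{-nh/2}$ there. By (3.15), the other fronts together induce
$$
|\mathbf w|\le Ce^{-h/2}\le CL^{-30}\le L^{-25}.
$$
So (3.9) applies to every front, and improves the assumed unit distance to $C/L$. There are finitely many fronts per period and they move continuously. Hence none can reach unit distance, and (3.9) holds for all of them up to the time $t_1$.

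At that time the $y$-average of $\theta$ is
$$
\frac m{2H}\big[f(x-H/8)-f(x+H/8)\big]+O\Big(\frac m{HL}\Big).
$$
By (3.7),
$$
\Big\langle\theta\sin\frac xL\Big\rangle
=\frac mH\Big\langle f\cos\frac xL\Big\rangle\sin\frac H{8L}+O\Big(\frac m{HL}\Big)\ge cm.
$$
In view of (3.16), the modes $\mathbf k=(\pm1/L,0)$ now hold at least a fixed fraction $c_2$ of the energy. They were initially empty. Taking $c_*\le c_2$, we conclude that
$$
\ell(0)\le\frac H\pi,\qquad\ell(t_1)-\ell(0)\ge\frac{c_2}2L,\qquad
\|q\|_\infty t_1=\frac{mHL^2}{4\gamma}. \tag{3.17}
$$
Mollifying $\theta_0$ does not increase $\|q\|_\infty$. By continuous dependence, a sufficiently fine mollification changes $\ell_s$, $\ell(0)$ and $\ell(t_1)$ by as little as we please. The same transfer therefore occurs in smooth flows.

It remains to choose the parameters. Given $\tau\ge C_0R^4\log2R$, put
$$
S=C_2(R^2+\log\tau),\qquad L=\Big(\frac{4\gamma\tau}S\Big)^{1/2},\qquad
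m=\Big\lceil\frac S{c_*L}\Big\rceil,\qquad H=\frac Sm,
$$
where $C_2=\max\{120,2/c_1\}$. Then $H\le c_*L$ and $S\ge120\log L$. Taking $C_0$ large makes $S^2(\log\tau)/\tau$ uniformly small, so that $L$ is large and $480\,S\log L\le c_*^2L^2$.

If $m=1$, (3.15) is immediate. If $m\ge2$, then $m\le2S/(c_*L)$, and
$$
\frac Hm=\frac S{m^2}\ge\frac{c_*^2L^2}{4S}\ge120\log L,
$$
so (3.15) holds again. Now (3.16) gives $\ell_s^2\ge2R^2$, while (3.17) gives $\|q\|_\infty t_1=\tau$ and a growth of at least $c_2L/2$. This proves (3.2).

In the remaining interval $R^4\le\tau\le C_0R^4\log2R$, monotonicity in $\tau$ and (3.1) give $\Lambda\ge cR$, while $B\le CR(\log2R)^{1/2}$. Combining the three ranges with (2.6), we have, for all $\tau>0$ and $R\ge1$,
$$
\frac{cB(\tau,R)}{\sqrt{\log(2+\tau)}}\le\Lambda(\tau,R)\le2B(\tau,R). \tag{3.18}
$$
The logarithm may be omitted when $\tau\le R^4$ and when $C_0R^4\log2R\le\tau\le e^{R^2}$. In particular, for every $R\ge1$,
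$$
\lim_{\tau\to\infty}\frac{\log\Lambda(\tau,R)}{\log\tau}=\frac12.
$$

## 4. Summary and discussion

Our principal result is the two-sided estimate (3.18) for the greatest possible advance of the energy centroid in CHM flow. The upper bound uses the same invariants as that of Tran & Dritschel (2006a). It lowers the permitted rate by a factor exceeding $\lambda\ell_s$, and it replaces linear growth by growth like $t^{3/4}$ and then $t^{1/2}$. The lower bound shows that, uniformly over domains and over flows with $\lambda\ell_s\ge R$, only constants and a square root of a logarithm remain to be gained.

The staircases of §3.4 show how the transfer can outpace the $t^{1/3}$ law of Burgess & Dritschel (2019). In deformation units, a front with unit jump needs a time of order $L^3$ to move through its own wavelength $L$. Closely spaced fronts of opposite sign need only move through their spacing $H$. This takes a time of order $HL^2$, and it already changes the local proportions of high and low potential vorticity by an amount of order one. These flows are specially prepared, and their domain necessarily grows with $\tau$, so they do not conflict with the slower laws found in turbulence. They do show that such laws cannot be deduced as general bounds for flows in the potential energy regime.

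Whether the logarithm in (3.18) can be removed is left open. It enters the construction because neighbouring fronts are kept of order $\log L$ deformation radii apart, so that their interaction is negligible throughout the transfer.
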